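\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The Loewner Equation and Finsler Spheres]{The Loewner Equation and the Moduli of Finsler Spheres of Constant Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Finsler metrics of constant curvature $1$ on the $2$-sphere which admit a Killing vector field, and hence all those with a non-closed geodesic. They are parametrised by a real number and two functions of one variable, subject to one explicit differential inequality. As an application we show that, for every irrational $\ell\in(\frac12,1)$, the moduli space of all Finsler $2$-spheres of curvature $1$ with shortest closed geodesic of length $2\pi\ell$ is contractible. We also classify the $\mathrm{SO}(n)$-invariant Finsler metrics of constant flag curvature $1$ on $S^n$ for all $n$.
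\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
On a closed surface, a Finsler metric of constant curvature $K\leqslant 0$ is Riemannian or locally Minkowskian~\cite{AZ}, and a reversible one with $K=1$ is Riemannian~\cite{Bry06}. What remains is to understand the non-reversible metrics with $K=1$ on $S^2$. Examples were found by Katok~\cite{Katok} and by Bryant~\cite{Bry97,Bry02}, who showed that they form an infinite-dimensional space.

Bryant, Foulon, Ivanov, Matveev and Ziller~\cite{BFIMZ} classified the geodesic flows of these metrics. The length $2\pi\ell\in(\pi,2\pi]$ of the shortest closed geodesic is a complete invariant of the flow. For rational $\ell$ all geodesics are closed, and for irrational $\ell$ there is a Killing vector field. In the first case Lange and Mettler~\cite{LaMe} proved that the metric is dual to a positive Weyl structure with closed geodesics on a spindle orbifold, and they constructed two-dimensional families of rotationally symmetric examples. In the second case Bryant, Huang and Mo~\cite{BHM} found a local normal form, but did not determine which local solutions close up to a sphere. As is pointed out in~\cite{LaMe}, little is known about the global structure of the moduli space.

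In this article we classify the metrics and determine the topology of the moduli space for all irrational $\ell$. For rational $\ell$ we do the same for the metrics with a Killing vector field.

\subsection{A classification result}
Let $f,h:[-1,1]\to\R$ be smooth, with $f$ even, $f(0)=0$ and $h$ odd. We associate with $f$ the smooth odd functions
\begin{equation}\label{eq:mq}
m=u+(1-u^2)\frac{\sin^2 f}{u},\qquad q=(1-u^2)\Big(f'+\frac{\sin 2f}{2u}\Big).
\end{equation}
For a constant $c>\max|h|$ we consider the metric and the $1$-form
\begin{equation}\label{eq:normal}
g=\frac{(c+h)^2}{1-u^2}\,du^2+(1-u^2)\,dt^2,\qquad
\theta=\frac{\sin^2 f}{u}\,du+\frac{q}{c+h}\,dt,
\end{equation}
where $t\in\R/2\pi\Z$, together with the orientation $du\wedge dt$. Let $\D$ be the set of those pairs $(f,h)$ for which
\begin{equation}\label{eq:D}
h(1)=0\qquad\text{and}\qquad |m'h-mh'|<m'\quad\text{on }[-1,1].
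\end{equation}
We will see that, for $(f,h)\in\D$ and $c=1$, the pair~\eqref{eq:normal} defines a positive Weyl structure on $S^2$ with all geodesics closed. Its dual is a Finsler metric $F_{f,h}$ with $K=1$, on which $\partial_t$ induces a Killing vector field $W$. For $|\varepsilon|<1$ we obtain a Finsler metric $F_{f,h,\varepsilon}$ by translating the unit circles of $F_{f,h}$ by $\varepsilon W$.

\begin{maintheorem}\label{thm:A}
For $(f,h)\in\D$ and $|\varepsilon|<1$ the metric $F_{f,h,\varepsilon}$ has constant curvature $1$, and $\ell=1/(1+|\varepsilon|)$. Every Finsler metric on $S^2$ with constant curvature $1$ and a non-zero Killing vector field is isometric to some $F_{f,h,\varepsilon}$. In particular, this holds for every such metric with a non-closed geodesic. The parameters are unique up to the involution $(f,h,\varepsilon)\mapsto(f,-h,-\varepsilon)$.
\end{maintheorem}

The metrics $F_{0,0,\varepsilon}$ are those of Katok. The metrics $F_{0,h,0}$ arise from Zoll surfaces of revolution by Bryant's construction~\cite{Bry02}, and they were studied in~\cite{KSS}.

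\subsection{The moduli space}
Let $\M$ be the set of isometry classes of Finsler metrics on $S^2$ with $K=1$, with the quotient of the $C^\infty$-topology. Let $\M_\ell\subset\M$ be the subspace with a given value of $\ell$, and $\M^{\mathrm{rot}}$ the subspace of metrics with a non-zero Killing vector field. We give $\D$ the $C^\infty$-topology.

\begin{maintheorem}\label{thm:B}
The bijection $(\D\times(-1,1))/\Z_2\to\M^{\mathrm{rot}}$ of Theorem~\ref{thm:A} is a homeomorphism. There is a strong deformation retraction of $\M^{\mathrm{rot}}$ onto the Katok metrics which preserves $\ell$. For every irrational $\ell\in(\frac12,1)$ the space $\M_\ell$ is homeomorphic to the separable Hilbert space, and in particular it is contractible.
\end{maintheorem}

We do not settle the case of metrics with rational $\ell$ and finite isometry group. Whether all of $\M$ is connected therefore remains open, as does the related conjecture of LeBrun and Mason that the moduli space of Zoll metrics on $S^2$ is connected~\cite{LM02,LM10}.

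\subsection{Higher dimensions}
Finsler metrics of constant flag curvature have been classified among Randers metrics~\cite{BRS}. Spherically symmetric ones have been classified under the assumption of projective flatness, see~\cite{Zhou,Li}. On spheres we can remove this assumption. Let $\mathrm{SO}(n)$ act linearly on $S^n$, fixing two poles.

\begin{maintheorem}\label{thm:C}
Let $n\geqslant3$. Restriction to a great $2$-sphere through the poles is a bijection from the isometry classes of $\mathrm{SO}(n)$-invariant Finsler metrics on $S^n$ of constant flag curvature $1$ onto the classes of the metrics $F_{f,0,0}$. These metrics on $S^n$ are thus in one-to-one correspondence with the smooth even functions $f$ on $[-1,1]$ satisfying $f(0)=0$ and $m'>0$.
\end{maintheorem}

\subsection{Method and related work}
The proofs rest on the observation that the geodesic equation of a rotationally symmetric Weyl connection is Loewner's radial equation~\cite{Loe}. The return map to the equator is the associated conformal welding. From this we derive that~\eqref{eq:normal} describes all rotationally symmetric Weyl structures with closed geodesics on spindle orbifolds (Theorem~\ref{thm:normal}). For $f=0$ this is the classical normal form of Darboux, Tannery and Zoll, see~\cite[Chapter~4]{Besse} and~\cite{La}.

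The closest earlier work is the appendix of~\cite{LM02}, where LeBrun and Mason write down the axisymmetric Zoll \emph{projective} structures on $S^2$ in closed form. On the smooth sphere, the projective classes of~\eqref{eq:normal} therefore belong to their list. The use of complex directions comes from their twistor construction, and the first integral in Lemma~\ref{lem:integral} should be regarded as a version of their explicit integration. The Finsler problem requires the Weyl connections themselves and a usable criterion for positivity. In our normal form this criterion is convex in $h$, and for $h=0$ it is convex in $\sin^2f$. This is what makes Theorem~\ref{thm:B} possible.

\section{Preliminaries}

\subsection{Finsler metrics}
Finsler metrics are smooth away from the zero section and strongly convex, but not necessarily reversible. If $W$ is a Killing vector field of $F$ and $F(-\varepsilon W)<1$, the \emph{Zermelo deformation} of $F$ by $\varepsilon W$ is obtained by translating the unit circles by $\varepsilon W$. Its dual norm is $F^*+\varepsilon W$, where $W$ is regarded as a function on the cotangent bundle. It again has $W$ as a Killing vector field, and it has $K=1$ if $F$ does~\cite{FM,HM}.

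\begin{theorem}[{\cite[Theorems 2 and 4, and \S2]{BFIMZ}}]\label{thm:BFIMZ}
Let $F$ be a Finsler metric on $S^2$ with $K=1$, and let $2\pi\ell$ be the length of its shortest closed geodesic.
\begin{enumerate}
\item We have $\ell\in(\frac12,1]$. If $\ell$ is rational, all geodesics are closed, and for $\ell=1$ they all have length $2\pi$. If $\ell$ is irrational, $F$ has a non-zero Killing vector field.
\item If $F$ has a non-zero Killing vector field, then some Zermelo deformation of $F$ has $\ell=1$.
\item There is an orientation reversing isometry $\psi$ without fixed points such that $\psi(\gamma(0))=\gamma(\pi)$ for all unit speed geodesics $\gamma$.
\end{enumerate}
\end{theorem}

Note that $\psi$ commutes with all isometries. Isometries also preserve the Binet--Legendre metric of $F$, a Riemannian metric depending continuously on $F$~\cite{MT}. So the identity component of the isometry group is trivial, $\mathrm{SO}(2)$ or $\mathrm{SO}(3)$, and in the last case $F$ is round. We call a Killing vector field \emph{normalised} if its flow has minimal period $2\pi$. Such a field is unique up to sign unless $F$ is round, in which case any two are related by an isometry.

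\subsection{Weyl structures and duality}
We use the conventions of~\cite{LaMe}. A \emph{Weyl structure} on an oriented $2$-orbifold $\Orb$ is a pair $(g,\theta)$ of a Riemannian metric and a $1$-form, up to the equivalence $(g,\theta)\sim(e^{2v}g,\theta+dv)$. Its geodesics are those of the torsion-free connection with $\nabla g=2\theta\otimes g$. It is \emph{positive} if $K_g-\delta_g\theta>0$, and then it has a unique representative with $K_g-\delta_g\theta=1$, the \emph{natural gauge}. It is \emph{Besse} if the lifts of all geodesics to the bundle $\Sigma$ of oriented tangent directions are circles. On $\Sigma$ we have the $1$-form
\[
\chi=\star_g\theta-\zeta,
\]
where $\zeta$ is the Levi-Civita connection form of $g$. It does not depend on the representative.

We need the duality theorem only for the smooth sphere.

\begin{theorem}[{\cite{Bry06}, \cite[\S3]{LaMe}}]\label{thm:duality}
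For a positive Besse--Weyl structure on $\Orb=S^2$, the lifted geodesics are the fibres of a circle bundle $\Sigma\to S^2$. The base carries a Finsler metric with $K=1$ and $\ell=1$ whose unit circle bundle is $\Sigma$. Its Cartan coframing is $(\chi,\eta,\nu)$, where $(-\nu,-\eta)$ is the tautological orthonormal coframe of the natural gauge. Every Finsler metric on an oriented $S^2$ with $K=1$ and $\ell=1$ arises in this way, and $\Orb$ is its space of oriented geodesics.
\end{theorem}

The natural gauge is recovered from $g=\eta^2+\nu^2$ and $\star_g\theta=I\eta+J\nu$, where $I$ and $J$ are the Cartan and Landsberg scalars. Both geometries are encoded by the same coframing. Hence orientation preserving isometries correspond bijectively to orientation preserving isomorphisms of Weyl structures.

\subsection{Rotational symmetry}
By a \emph{rotationally symmetric} Weyl structure we mean one on an oriented spindle orbifold $S^2(a_1,a_2)$, together with an effective circle action preserving it. Isomorphisms are required to preserve the orientation and the action.

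Choose an invariant metric in the conformal class. Away from the two fixed points, the \emph{poles}, there is an oriented conformal coordinate $s+it$, with $s\in\R$ and $t\in\R/2\pi\Z$, in which the action is generated by $\partial_t$. It is unique up to translation. The Weyl structure is represented there by
\[
\big(ds^2+dt^2,\;-x(s)\,ds+y(s)\,dt\big)
\]
for unique functions $x$ and $y$. In this gauge $K_g-\delta_g\theta=-x'$.

Let $a_1$ be the order of the pole $s=+\infty$. Then $e^{-(s+it)/a_1}$ is a holomorphic orbifold chart, with squared modulus $\varrho=e^{-2s/a_1}$. Passing to the flat metric of this chart replaces $x$ by $x+1/a_1$. The smooth invariant $1$-forms in the chart are the combinations of $d\varrho$ and $\varrho\,dt$ with coefficients smooth in $\varrho$. So smoothness at the pole means that
\begin{equation}\label{eq:pole}
x+iy=-1/a_1+\varrho\,G(\varrho)
\end{equation}
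with $G$ smooth up to $\varrho=0$. The analogous condition holds at $s=-\infty$, where $x\to1/a_2$.

Write a tangent direction as $\sin\omega\,\partial_s+\cos\omega\,\partial_t$. With $\xi=s+it$, the covariant acceleration of a curve is $\ddot\xi+(x+iy)\dot\xi^2$. Hence the lifted geodesics are the orbits of
\begin{equation}\label{eq:geod}
\dot s=\sin\omega,\qquad \dot t=\cos\omega,\qquad \dot\omega=x\cos\omega+y\sin\omega,
\end{equation}
and
\begin{equation}\label{eq:chi}
\chi=d\omega-x\,dt-y\,ds.
\end{equation}
Replacing $\omega$ by $\omega+\pi$ reverses the orientation of a geodesic.

\begin{lemma}\label{lem:equator}
If the Weyl structure is Besse, then $x$ has exactly one zero, and there $x'<0$ and $y=0$.
\end{lemma}
\begin{proof}
A zero of $x$ gives a closed orbit of~\eqref{eq:geod} with $\omega=0$. Its linear holonomy is $\exp(2\pi L)$, where $L=\left(\begin{smallmatrix}0&1\\x'&y\end{smallmatrix}\right)$. By Epstein's theorem~\cite{Ep}, an oriented foliation of a closed $3$-manifold by circles is given by a circle action, so this holonomy has finite order. Thus $L\neq0$ is diagonalisable with imaginary eigenvalues, which gives $y=0$ and $x'<0$. As this holds at every zero and $x$ changes sign, there is exactly one zero.
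\end{proof}

We place this zero at $s=0$ and call the corresponding parallel the \emph{equator}. Set
\[
r=-\int_0^s x\,ds,\qquad \tau=\operatorname{sgn}(s)\sqrt r,\qquad B=-y/x.
\]
Then $s\mapsto\tau$ is a diffeomorphism of $\R$, and $B$ is a smooth function of $\tau$. On the hemisphere $\pm s\geqslant0$ the equations~\eqref{eq:geod} become
\begin{equation}\label{eq:reduced}
\frac{d\omega}{dr}=B(\pm\sqrt r)-\cot\omega,\qquad dt=\cot\omega\,ds.
\end{equation}

\section{The Loewner Equation}

Let $b:[0,\infty)\to\R$ be a smooth function of $\sqrt r$, and let $\Hp$ be the upper half-plane. We study the complex solutions of
\begin{equation}\label{eq:L}
\frac{d\omega}{dr}=b(r)-\cot\omega .
\end{equation}
In the variable $e^{2i\omega}$ this is the backward radial Loewner equation, in a frame that rotates with the driving function. Lemmas~\ref{lem:flow} and~\ref{lem:real} and Proposition~\ref{prop:unique}(1) are variants of well-known facts about Loewner slits and their weldings, see~\cite{MR,Lind,Wong}. We prove them in the form in which we need them.

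\subsection{Solutions}
Equation~\eqref{eq:L} implies
\begin{equation}\label{eq:Z}
\frac{d}{dr}\sin^2\omega=b\sin2\omega-2\cos^2\omega .
\end{equation}
By a \emph{solution} we mean a continuous map $\omega:[0,\infty)\to\overline\Hp$ which satisfies~\eqref{eq:Z} everywhere and~\eqref{eq:L} wherever $\omega\notin\pi\Z$.

\begin{lemma}\label{lem:flow}
Every $z\in\overline\Hp$ is the initial value of a unique solution $\omega(\cdot,z)$. It meets $\pi\Z$ at most once, and if it does, it is real before and lies in $\Hp$ afterwards. For each $R>0$ there is a constant $C$, independent of $z$, with
\begin{equation}\label{eq:Lp}
\int_0^R|\cot\omega(r,z)|^{3/2}\,dr\leqslant C.
\end{equation}
For continuous $k:[0,R]\to\R$ the function
\[
T_k(z)=\int_0^Rk(r)\cot\omega(r,z)\,dr
\]
is continuous and $\pi$-periodic on $\overline\Hp$ and holomorphic on $\Hp$. It tends to $-i\int_0^Rk\,dr$ as $\Im z\to\infty$.
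\end{lemma}
\begin{proof}
Let $\omega$ be a solution and $Z=\sin^2\omega$. At a zero of $Z$ we have $Z'=-2$, so the zeros are isolated. Since $\Im\cot\leqslant0$ on $\overline\Hp$, the function $\Im\omega$ is non-decreasing. Suppose that $\omega(r_0)\in\pi\Z$, say $\omega(r_0)=0$. Then $\omega$ is real before $r_0$. For $\tau>0$ write $\omega(r_0+\tau^2)=\tau w(\tau)$. From $Z'(r_0)=-2$ we get $w\to i\sqrt2$ as $\tau\to0$, so $\omega$ enters $\Hp$ and stays there. The graph of $w$ is an orbit of the smooth vector field
\begin{equation}\label{eq:unstable}
\dot\tau=\tau,\qquad \dot w=2\tau\,b(r_0+\tau^2)-w-2\tau\cot(\tau w).
\end{equation}
If $r_0=0$, we extend $b(\tau^2)$ smoothly to negative $\tau$ here. The point $(0,i\sqrt2)$ is a hyperbolic zero with eigenvalues $1,-2,-2$, and the graph lies in its one-dimensional unstable manifold. This proves uniqueness. It also shows that $w$ is smooth up to $\tau=0$, and that it depends smoothly on $r_0>0$.

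Choose $\delta>0$ such that $|Z'+2|<1$ whenever $|Z|<\delta$ and $r\leqslant R$. On each component of $\{|Z|<\delta\}$ we have $\Re Z'<-1$, so the integral of $|Z|^{-3/4}$ over it is at most $\int_{-\delta}^{\delta}|v|^{-3/4}dv$. A component that meets $\{|Z|<\delta/2\}$ is either all of $[0,R]$ or has length at least $\delta/6$. So the number of such components is bounded. As $|\cot\omega|^2\leqslant1+1/|Z|$, we obtain~\eqref{eq:Lp}.

For $z\in\Hp$ the solution exists for all $r$ and is holomorphic in $z$, because $\cot$ is bounded on $\{\Im\omega\geqslant\Im z\}$. By~\eqref{eq:Lp} the solutions are equicontinuous on $[0,R]$, and a locally uniform limit of solutions is a solution. The Arzel\`a--Ascoli theorem gives existence for real $z$ and, by uniqueness, continuous dependence on $z\in\overline\Hp$. The integrands of $T_k$ are uniformly integrable by~\eqref{eq:Lp}, so $T_k$ is continuous. Finally, $\cot\omega\to-i$ as $\Im\omega\to\infty$.
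\end{proof}

\begin{lemma}\label{lem:real}
For each $r_0>0$ exactly two solutions $\omega_\pm$ vanish at $r_0$, and $0<\pm\omega_\pm<\pi$ on $[0,r_0)$. There is an $A\in(0,\pi)$ such that their initial values $\alpha_\pm(r_0)$ define homeomorphisms
\[
\alpha_+:(0,\infty)\to(0,A),\qquad \alpha_-:(0,\infty)\to(A-\pi,0),
\]
which tend to $0$ as $r_0\to0$. If $k$ is smooth on $(0,R]$, then $T_k$ is smooth on the intervals $(\alpha_-(R),0)$ and $(0,\alpha_+(R))$.
\end{lemma}
\begin{proof}
Real solutions follow the orbits of the vector field
\[
\sin\omega\,\partial_r+(b\sin\omega-\cos\omega)\,\partial_\omega,
\]
which is smooth for $r>0$. The orbit through $(r_0,0)$ crosses $\{\omega=0\}$ transversally, and $r$ has a non-degenerate maximum there. This gives two branches. As $r$ decreases, they stay away from $\pi\Z$ by~\eqref{eq:Z}, so they extend to $r=0$. The maps $\alpha_\pm$ are continuous, they are injective by Lemma~\ref{lem:flow}, and they tend to $0$ as $r_0\to0$ by~\eqref{eq:Lp}.

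The solutions $\omega_+$ and $\omega_-+\pi$ do not cross, so $\alpha_+(\infty)\leqslant\alpha_-(\infty)+\pi$. A solution starting in the closed interval between these two numbers stays in $(0,\pi)$ for all $r$. Since $\cot'\leqslant-1$ there, the distance between two such solutions would grow exponentially. Hence the interval is a single point $A$.

By transversality, $r_0$ is a smooth function of $z=\alpha_\pm(r_0)$. The part of $T_k(z)$ coming from $[0,r_0]$ is the time integral of $k\cos\omega$ along the above vector field, so it is smooth in $z$. The remaining part is
\[
\int_0^{\sqrt{R-r_0}}k(r_0+\tau^2)\,2\tau\cot(\tau w)\,d\tau ,
\]
which is smooth in $r_0\in(0,R)$.
\end{proof}

We call the decreasing homeomorphism $j=\alpha_-\circ\alpha_+^{-1}:(0,A)\to(A-\pi,0)$ the \emph{welding} of $b$.

\begin{lemma}\label{lem:integral}
Let $\lambda=\omega(\cdot,0)$ and $\sigma=\Im\lambda$. As long as a solution $\omega$ is real, it satisfies
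\begin{equation}\label{eq:first}
d\arg\sin(\omega-\lambda)=-\cot\omega\,d\sigma .
\end{equation}
Consequently, $\int_0^{r_0}(\cot\omega_+-\cot\omega_-)\,d\sigma=\pi$ for all $r_0>0$.
\end{lemma}
\begin{proof}
We have $d\sigma/dr=-\Im\cot\lambda$ and
\[
\frac{d}{dr}\log\sin(\omega-\lambda)=\cot(\omega-\lambda)(\cot\lambda-\cot\omega)=1+\cot\omega\cot\lambda .
\]
Taking imaginary parts gives~\eqref{eq:first}. On the closed lower half-plane with $\pi\Z$ removed, there is a continuous branch of $\arg\sin$ which equals $0$ on $(0,\pi)$ and $-\pi$ on $(-\pi,0)$. As $\omega_+(r_0)=\omega_-(r_0)$, the integral equals $\arg\sin\alpha_+-\arg\sin\alpha_-=\pi$.
\end{proof}

\subsection{Two uniqueness statements}

\begin{proposition}\label{prop:unique}\leavevmode
\begin{enumerate}
\item The welding determines $b$.
\item Let $k$ be real, continuous on $[0,\infty)$ and smooth on $(0,\infty)$. If the integral $\int_0^{r_0}k\,(\cot\omega_+-\cot\omega_-)\,dr$ does not depend on $r_0$, then $k=0$.
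\end{enumerate}
\end{proposition}
\begin{proof}
Fix $R>0$ and put $I_R=[\alpha_-(R),\alpha_+(R)]$. Let $v:\overline\Hp\to\C$ be continuous and $\pi$-periodic, holomorphic on $\Hp$, and with a limit at $i\infty$. Suppose that $v$ is real on $\R\setminus(I_R+\pi\Z)$, that it is smooth on $I_R$ away from finitely many points, and that $v\circ\alpha_+=v\circ\alpha_-$ on $(0,R]$. We claim that $v$ is a real constant.

Indeed, $v$ is a function of $e^{2iz}$ which is continuous on the closed unit disk and holomorphic inside. Its boundary loop consists of a path followed by its reverse, and then a loop in $\R$. It is therefore null-homotopic within its own image, and this image has measure zero. By the argument principle $v$ takes no value outside this image. The open mapping theorem proves the claim.

(1) Let $\tilde b$ have the same welding as $b$, and define $\tilde R$ by $\tilde\alpha_+(\tilde R)=\alpha_+(R)$. We have $\omega(R,z)=z+\int_0^Rb\,dr-T_1(z)$, and the solutions $\omega_\pm$ agree after $r_0$. So the claim applies to $v(z)=\omega(R,z)-\tilde\omega(\tilde R,z)$. This function vanishes at $\alpha_+(R)$, hence identically. Its limit at $i\infty$ gives
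\[
\int_0^R(b+i)\,dr=\int_0^{\tilde R}(\tilde b+i)\,dr.
\]
Thus $\tilde R=R$ and, as $R$ was arbitrary, $\tilde b=b$.

(2) By~\eqref{eq:Lp} the integral tends to $0$ as $r_0\to0$, so it vanishes for all $r_0$. This says that $T_k\circ\alpha_+=T_k\circ\alpha_-$ on $(0,R]$. By the claim $T_k$ is a real constant, whereas its limit at $i\infty$ is $-i\int_0^Rk\,dr$. Hence $\int_0^Rk\,dr=0$ for all $R$.
\end{proof}

\section{A Normal Form Theorem}

\begin{theorem}\label{thm:normal}
Let $a_1,a_2$ be positive integers and $c=(a_1+a_2)/2$. Let $f,h$ be smooth on $[-1,1]$, with $f$ even, $f(0)=0$, $h$ odd, $|h|<c$ and $h(1)=(a_1-a_2)/2$. Then~\eqref{eq:normal} defines a Besse--Weyl structure on $S^2(a_1,a_2)$. It is positive if and only if
\[
|m'h-mh'|<c\,m'\quad\text{on }[-1,1].
\]
Every rotationally symmetric Besse--Weyl structure is isomorphic to exactly one of these.
\end{theorem}
\begin{proof}
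We begin with an identity. For any smooth even $f$ with $f(0)=0$, put $u=\tanh\sigma$ and $\lambda=f+i\sigma$. Then
\[
m=\frac{\cosh2\sigma-\cos2f}{\sinh2\sigma},\quad
q=\frac{df}{d\sigma}+\frac{\sin2f}{\sinh2\sigma},\quad
\cot\lambda=\frac{\sin2f-i\sinh2\sigma}{\cosh2\sigma-\cos2f},
\]
and therefore
\begin{equation}\label{eq:lambda}
\frac{d\lambda}{d\sigma}=q-m\cot\lambda\qquad(\sigma\neq0).
\end{equation}

\emph{Smoothness and positivity.} Define $s$ by $ds=(c+h)\,d\sigma$ and $s=0$ at $\sigma=0$. Then $g=(1-u^2)(ds^2+dt^2)$, and changing the gauge shows that~\eqref{eq:normal} is equivalent to
\begin{equation}\label{eq:xy}
x=-\frac{m}{c+h},\qquad y=\frac{q}{c+h}.
\end{equation}
Since $c+h(1)=a_1$, the function $\varrho$ is a smooth positive multiple of $1-u$ near $u=1$. As $m(1)=1$ and $q(1)=0$, condition~\eqref{eq:pole} holds. The other pole is treated in the same way. The $2$-form $(K_g-\delta_g\theta)\,\mathrm{vol}_g$ is gauge invariant and equals $-dx\wedge dt$. For the pair~\eqref{eq:normal} this gives
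\[
K_g-\delta_g\theta=\frac{c\,m'+(m'h-mh')}{(c+h)^3}.
\]
Here $m'$ is even and $m'h-mh'$ is odd, so the criterion for positivity follows.

\emph{The geodesics are closed.} Since $m\geqslant u$ for $u\geqslant 0$, the function $x$ has a single, simple zero. By~\eqref{eq:xy} we have $dr=m\,d\sigma$ and $B=q/m$, so $r$ and $B$ are even in $\sigma$. Both hemispheres thus give the same equation~\eqref{eq:L}. By~\eqref{eq:lambda}, $\lambda$ is its solution with initial value $0$. In particular the Weyl structure determines $\lambda$ as a function of $s$, and hence it determines $f$ and $h$.

Let $s_\pm(r)$ be the two values of $s$ belonging to $r$. A geodesic that is tangent to a parallel $r=r_0>0$ projects to a closed curve in the $(s,\omega)$-plane, made up of $\omega_+$ and $\omega_-$ in each hemisphere. Along this curve $t$ increases by
\begin{equation}\label{eq:period}
\int_0^{r_0}(\cot\omega_+-\cot\omega_-)\,d(s_+-s_-).
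\end{equation}
As $h$ is odd, $s_+-s_-=2c\sigma$. By Lemma~\ref{lem:integral} the increase is $2\pi c\in\pi\Z$, so the geodesic is closed.

Apart from the equator, every other geodesic of the cylinder crosses the equator with $\omega\equiv A$ modulo $\pi$. As unoriented curves these geodesics are rotations of one another. The geodesics issuing from the poles are among them, so each of them joins the two poles. Its continuation through the pole of order $a_i$ is its image under the rotation by $\pi a_i$. So these geodesics are closed as well.

For the converse, consider any rotationally symmetric Besse--Weyl structure. We proceed in three steps.

\emph{Step 1: $B$ is even.} Let $j_\pm:(0,A_\pm)\to(A_\pm-\pi,0)$ be the weldings of the two equations~\eqref{eq:reduced}. A geodesic that leaves the equator with angle $z$ crosses it next with angle $j_+(z)$, and then with angle $P(z)=j_-^{-1}(j_+(z))$, as long as these are defined. The map $P$ is an increasing homeomorphism between two intervals with left endpoint $0$. If $P(z)\neq z$, then the iterates of $z$ under $P$ or under $P^{-1}$ form an infinite strictly decreasing sequence, and the geodesic is not closed. So $P$ is the identity, and its domain is $(0,\min A_\pm)$. If $A_+<A_-$, then $j_-(A_+)=A_+-\pi<A_--\pi$, which is impossible. The case $A_-<A_+$ is excluded in the same way. Hence $j_+=j_-$, and $B$ is even by Proposition~\ref{prop:unique}(1).

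\emph{Step 2: the normal form away from the poles.} On $s\geqslant0$ let $\lambda=\tau w(\tau)$ be the solution with initial value $0$. As $B$ is even, the vector field~\eqref{eq:unstable} is invariant under $(\tau,w)\mapsto(-\tau,-\overline w)$, and so is its unstable manifold. Setting $\lambda(-\tau)=\overline{\lambda(\tau)}$ therefore extends $\lambda$ smoothly to $\R$, and
\begin{equation}\label{eq:lambdas}
\frac{d\lambda}{ds}=x\cot\lambda+y\qquad(s\neq0).
\end{equation}
Write $\lambda=f+i\sigma$. We have $d\sigma/d\tau=\sqrt2$ at $\tau=0$, and $d\sigma/dr=-\Im\cot\lambda\geqslant\tanh\sigma$ for $\tau>0$. So $s\mapsto\sigma$ is a diffeomorphism of $\R$, and $\sigma$ grows at least linearly as $s\to\infty$. Moreover, $f$ and $r$ are even functions of $\sigma$, and $f(0)=0$.

Now define $c$ to be the value of $ds/d\sigma$ at $0$. The function $s(\sigma)-s(-\sigma)-2c\sigma$ is smooth and of order $\sigma^3$. Its derivative $k$ with respect to $r$, taken on $\sigma\geqslant0$, is therefore continuous on $[0,\infty)$ and smooth on $(0,\infty)$. By Lemma~\ref{lem:integral}, the increase~\eqref{eq:period} equals
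\[
2\pi c+\int_0^{r_0}k\,(\cot\omega_+-\cot\omega_-)\,dr .
\]
It is continuous in $r_0$, and it lies in $2\pi\mathbb{Q}$ because the geodesics are closed. So it is constant, and $k=0$ by Proposition~\ref{prop:unique}(2). This means that $ds/d\sigma=c+h$ with $h$ odd, and then $|h|<c$. Since $\cot\lambda$ is not real, comparing~\eqref{eq:lambda} with~\eqref{eq:lambdas} gives~\eqref{eq:xy}.

\emph{Step 3: the poles.} It remains to show that $f$ and $h$ are smooth functions of $u=\tanh\sigma$ up to $u=1$, and to identify $c$ and $h(1)$. Put $E=e^{2i\lambda}$ and $U=E/\varrho$. From~\eqref{eq:pole} and~\eqref{eq:lambdas} we get
\[
\frac{d}{ds}\log U=2\varrho\,G(\varrho)+\frac{4xE}{1-E}.
\]
The right hand side decays exponentially in $s$, so $U$ has a finite non-zero limit as $\varrho\to0$. In terms of $\varrho$ the equation reads
\begin{equation}\label{eq:U}
\frac{dU}{d\varrho}=-a_1U\Big(G(\varrho)+\frac{2xU}{1-\varrho U}\Big),
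\end{equation}
which is regular at $\varrho=0$. Thus $U$ is smooth up to $\varrho=0$. It follows that
\[
u=\frac{1-\varrho|U|}{1+\varrho|U|}
\]
is a smooth function of $\varrho$ with non-zero derivative at $0$. Hence $f=\frac12\arg U$ and $c+h=-m/x$ are smooth up to $u=1$, and by parity also up to $u=-1$. The values of $x$ at the poles give $c+h(1)=a_1$ and $c-h(1)=a_2$.
\end{proof}

\section{Finsler 2-Spheres with a Killing Vector Field}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $(f,h)\in\D$. Then $m$ increases from $0$ to $1$ on $[0,1]$, and~\eqref{eq:D} gives $|(h/m)'|<-(1/m)'$ on $(0,1]$. Integrating up to $u=1$ yields $|h|\leqslant1-m$ there, so $|h|<1$. By Theorem~\ref{thm:normal}, the set $\D$ therefore parametrises the rotationally symmetric positive Besse--Weyl structures on $S^2$. By Theorem~\ref{thm:duality}, it also parametrises the Finsler metrics with $K=1$, $\ell=1$ and a chosen normalised Killing vector field, up to orientation preserving isometry. The orientation can be disregarded here, because $\psi$ reverses it and preserves all Killing vector fields.

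For $F_{f,h}$ we have $\chi(W)=-x$ by~\eqref{eq:chi}. By positivity $x$ is monotone, so its range is $[-1,1]$. The values of the Hilbert form $\chi$ are the unit covectors, and hence $\max F_{f,h}(\pm W)=1$. So the Zermelo deformation by $\varepsilon W$ is defined precisely for $|\varepsilon|<1$, and it has $K=1$. Its unit covectors are $\chi/(1+\varepsilon\chi(W))$, which gives
\begin{equation}\label{eq:eps}
\max F_{f,h,\varepsilon}(W)=\frac1{1+\varepsilon}.
\end{equation}

On the cotangent bundle, the geodesic flow of $F_{f,h,\varepsilon}$ is the composition of that of $F_{f,h}$ with the flow of $\varepsilon W$. The poles of $\Orb$ correspond to two unit speed geodesics $\gamma$ of $F_{f,h}$ along which $W=\pm\dot\gamma$. They become closed geodesics of lengths $2\pi/(1\pm\varepsilon)$. If $\varepsilon\neq0$ and another orbit has period $T$, then projecting to $\Orb$ shows that $\varepsilon T\in2\pi\Z$, so $T>2\pi$. Thus $\ell=1/(1+|\varepsilon|)$.

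Now let $F$ have $K=1$ and a normalised Killing vector field $W$. By Theorem~\ref{thm:BFIMZ}(2), it is the Zermelo deformation by some $\varepsilon W$ of a metric with $\ell=1$. So it is isometric to some $F_{f,h,\varepsilon}$. The pair $(F,W)$ determines $\varepsilon$ by~\eqref{eq:eps}, hence also the undeformed metric and $(f,h)$. Up to isometry, the only other choice of $W$ is $-W$. The map $(u,t)\mapsto(-u,-t)$ preserves the orientation, reverses $\partial_t$ and replaces $h$ by $-h$ in~\eqref{eq:normal}. So the other choice gives $(f,-h,-\varepsilon)$.
\end{proof}

\begin{remark}
For $\varepsilon=0$ the welding has a direct meaning on the Finsler side. The equator of $\Orb$, oriented by $\omega=0$, is a zero $p$ of $W$, and by~\eqref{eq:chi} the angle $\omega$ is arc length along the Finsler geodesics. So $\alpha_+$ is the distance from $p$ to an orbit of $W$, and $-\alpha_-$ is the distance from that orbit back to $p$.
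\end{remark}

\subsection{The topology of the moduli space}

\begin{lemma}\label{lem:contract}
There is a strong deformation retraction of $\D$ onto $(0,0)$ which commutes with $h\mapsto-h$.
\end{lemma}
\begin{proof}
First replace $h$ by $\kappa h$, with $\kappa$ decreasing from $1$ to $0$. This preserves~\eqref{eq:D}, which then reduces to $m'>0$. From $m\leqslant1$ we get $\sin^2f\leqslant u/(1+u)$ on $[0,1]$. As $f(0)=0$, it follows that $|f|\leqslant\pi/4$. So $f_\kappa=\arcsin(\kappa\sin f)$ depends continuously on $(f,\kappa)$ in the $C^\infty$-topology, and it joins $f_1=f$ to $f_0=0$. By~\eqref{eq:mq} the corresponding function is
\[
m_\kappa=(1-\kappa^2)\,u+\kappa^2m ,
\]
which has positive derivative.
\end{proof}

\begin{remark}
The bound $\pi/4$ is sharp. For $\sin f=\delta u^2$ we have $m'=1+\delta^2(3u^2-5u^4)$, which is positive on $[-1,1]$ whenever $\delta^2<\frac12$.
\end{remark}

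In the remainder of this section, convergence is meant in the $C^\infty$-topology.

\begin{lemma}\label{lem:stable}
Let $Y_i\to Y$ be nowhere vanishing vector fields on a closed connected $3$-manifold $\Sigma$. Suppose that the orbits of each of them are the fibres of a circle bundle, and let $\Pi:\Sigma\to S^2$ be the bundle projection for $Y$. If at one point the period of $Y_i$ converges to that of $Y$, then for large $i$ there are bundle projections $\Pi_i:\Sigma\to S^2$ for $Y_i$ with $\Pi_i\to\Pi$.
\end{lemma}
\begin{proof}
The periods $P_i$ and $P$ are continuous functions on $\Sigma$, with a common positive lower bound. If $p_i\to p$, every finite limit point of $P_i(p_i)$ is a positive integer multiple of $P(p)$. So for large $i$ the function $P_i/P$ omits the value $3/2$, and by connectedness it is smaller than $3/2$. Hence $P_i\to P$ uniformly, and then smoothly by the implicit function theorem. Average $\Pi:\Sigma\to S^2\subset\R^3$ over the orbits of $Y_i$ and project radially to $S^2$. This gives submersions $\Pi_i\to\Pi$ which are constant on these orbits. The induced map from the orbit space to $S^2$ is a covering, hence a diffeomorphism.
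\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The projection from metrics to $\M$ is open. So $\M$ is first countable, and convergent sequences in $\M$ lift to convergent sequences of metrics.

Let $(f_i,h_i,\varepsilon_i)\to(f,h,\varepsilon)$. Regard $(u,t)$ as height and longitude on the unit sphere. Then the pairs~\eqref{eq:normal} converge on $S^2$, and so do their natural gauges, coframings and geodesic vector fields. The equator is a geodesic for all of them, so Lemma~\ref{lem:stable} provides convergent projections $\Pi_i$ onto the spaces of geodesics. The unit circle bundle of $F_{f_i,h_i}$ is the image of the Reeb vector field of $\chi_i$ under the differential of $\Pi_i$. Hence these metrics converge, together with their Killing vector fields and their Zermelo deformations.

Conversely, let $F_i\to F$ be metrics with $K=1$, and let $W_i$ be a normalised Killing vector field of $F_i$. It is a Killing vector field of the Binet--Legendre metric, and its derivative at a zero is a rotation by $\pi/2$. Since a Killing vector field satisfies the Jacobi equation along all geodesics, the $W_i$ are bounded in every $C^k$-norm. After passing to a subsequence, they converge to a normalised Killing vector field $W$ of $F$. It suffices to show that the parameters of $(F_i,W_i)$ converge to those of $(F,W)$.

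By~\eqref{eq:eps} we have $\varepsilon_i\to\varepsilon$, so the undeformed metrics converge. Their geodesic flows have period $2\pi$. By Lemma~\ref{lem:stable} the dual Weyl structures and their circle actions converge on $S^2$. Hence $x_i$ and $y_i$ converge as functions of $s$ on compact sets, and as functions of $\varrho$ near the pole $\varrho=0$. The unstable manifold of~\eqref{eq:unstable} and the solutions of~\eqref{eq:lambdas} and~\eqref{eq:U} depend continuously on the coefficients. Steps 2 and 3 in the proof of Theorem~\ref{thm:normal} therefore give $(f_i,h_i)\to(f,h)$ on $[-1,1]$. This proves the first statement.

Lemma~\ref{lem:contract}, applied with $\varepsilon$ fixed, gives the deformation retraction. For irrational $\ell$ we have $\M_\ell\subset\M^{\mathrm{rot}}$ by Theorem~\ref{thm:BFIMZ}(1). Choosing $\varepsilon=1/\ell-1>0$ identifies $\M_\ell$ with $\D$. This is a contractible open subset of an infinite-dimensional separable Fr\'echet space. Separable metrisable manifolds modelled on such spaces are classified up to homeomorphism by their homotopy type~\cite{Hen}, so $\D$ is homeomorphic to the Hilbert space.
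\end{proof}

\section{Spheres of Higher Dimension}

The following lemma will control the flag curvatures transverse to a great $2$-sphere.

\begin{lemma}\label{lem:reflection}
Up to isometry, the $\mathrm{O}(2)$-invariant Finsler metrics on $S^2$ with $K=1$ are the metrics $F_{f,0,0}$. Let $\vartheta$ be the longitude on $S^2$. Along a dense set of geodesics of such a metric, $e^{2i\vartheta}$ is a non-constant fractional linear function of $e^{2i\omega}$, where $\omega$ is arc length.
\end{lemma}
\begin{proof}
A reflection in $\mathrm{O}(2)$ reverses $W$. By the proof of Theorem~\ref{thm:A}, this forces $h=0$ and $\varepsilon=0$. Conversely, for $F_{f,0,0}$ the map $(u,t)\mapsto(-u,-t)$ induces an isometry which reverses $W$. It acts on $\Sigma$ by $(u,t,\omega)\mapsto(-u,-t,\omega+\pi)$. The isometry $\psi$ acts by $\omega\mapsto\omega+\pi$ and interchanges the two zeros of $W$. After composing with $\psi$ if necessary, we obtain an isometry $\iota$ which reverses $W$ and fixes its zeros. It is a reflection of the Binet--Legendre metric, which is a metric of revolution. So $\iota$ and $W$ generate the standard action of $\mathrm{O}(2)$, and we may assume that $W=\partial_\vartheta$ and $\vartheta\circ\iota=-\vartheta$.

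Since $h=0$, we have $s=\sigma$. By~\eqref{eq:reduced} and~\eqref{eq:first}, the latter of which holds in both hemispheres by the same computation, the unimodular function
\[
\Theta=e^{2it}\,\frac{\sin(\omega-\lambda)}{\sin(\omega-\overline\lambda)}
\]
is constant along every Weyl geodesic which is not the equator and misses the poles. It thus descends to a dense open invariant subset of the Finsler sphere. We have $W\Theta=2i\Theta$ and $\Theta\circ\iota=\overline\Theta$. So $\Theta e^{-2i\vartheta}$ is constant on the orbits of $W$, and it is conjugated by $\iota$, which preserves these orbits. Hence $e^{2i\vartheta}=\pm\Theta$, and by continuity this holds wherever $\Theta$ is defined. The Finsler geodesics are the fibres of $\Sigma\to\Orb$. On a fibre with $0<|u|<1$, both $t$ and $\lambda\notin\R$ are constant, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
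As $n\geqslant3$, every tangent vector of $S^n$ is fixed by a reflection in $\mathrm{O}(n)$. So $\mathrm{SO}(n)$-invariant metrics are $\mathrm{O}(n)$-invariant. The great sphere $S^2$ is the fixed point set of $\mathrm{O}(n-2)$, and hence it is totally geodesic. If the flag curvature is $1$, the restriction to $S^2$ is therefore an $\mathrm{O}(2)$-invariant metric with $K=1$.

\emph{Extension.} Conversely, such a metric on $S^2$ has a unique $\mathrm{O}(n)$-invariant extension $F$ to $TS^n$. We work in stereographic coordinates $\xi\in\R^n$ centred at either pole. Locally in $v\neq0$ we can rotate $v$ smoothly into the first axis. Then $F(\xi,v)$ is a smooth function of $|v|$, $\xi_1$ and $|(\xi_2,\dots,\xi_n)|$ which is even in the last variable. So $F$ is smooth.

At the poles $F$ is Euclidean. At any other point $F^2/2=N(v_1,|v_\perp|)$, where $v_1$ is the radial component and $N$ has positive definite Hessian and is even in its second variable. The additional eigenvalues of the Hessian of $F^2/2$ equal $\partial_2N/|v_\perp|$, or $\partial_2^2N$ if $v_\perp=0$. They are positive, so $F$ is a Finsler metric.

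\emph{Curvature.} Every geodesic of $F$ can be rotated into $S^2$. By continuity, it suffices to show that the Jacobi operator is the identity on the normal spaces of those geodesics $\gamma$ of Lemma~\ref{lem:reflection} which miss the poles. In the direction tangent to $S^2$ this holds because $K=1$. For $j\geqslant3$, the reflection $\xi_j\mapsto-\xi_j$ fixes $\gamma$, so it commutes with the covariant derivative and the Jacobi operator along $\gamma$. Let $|\partial_j|$ be the length of $\partial_j$ in the osculating metric $g_{\dot\gamma}$. Then $\partial_j/|\partial_j|$ is parallel, and it is an eigenvector of the Jacobi operator with some eigenvalue $K_j(\omega)$.

For $l=1,2$, the Killing vector field $\xi_l\partial_j-\xi_j\partial_l$ restricts to the Jacobi field $\xi_l\partial_j$. So $\xi_1|\partial_j|$ and $\xi_2|\partial_j|$ both solve $Y''+K_jY=0$. Their quotient $\tan\vartheta$ therefore has Schwarzian derivative $2K_j$. By Lemma~\ref{lem:reflection} this equals the Schwarzian derivative of $e^{2i\omega}$, which is $2$. Hence $K_j=1$.

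\emph{Isometry classes.} An isometry between two restrictions can be chosen to fix the poles. Indeed, this is clear for round metrics, and otherwise we compose with $\psi$ if necessary. After composing with an element of $\mathrm{O}(2)$, its differential at a pole is a multiple of the identity. It is then $\mathrm{O}(2)$-equivariant, and it extends to an $\mathrm{O}(n)$-equivariant isometry of $S^n$.

Conversely, the orbit of a pole under the isometry group of $(S^n,F)$ is open or discrete, because $\mathrm{SO}(n)$ acts irreducibly on the tangent space. If it is open, $F$ is Riemannian and hence round. Otherwise the identity component of the isometry group fixes the pole and equals $\mathrm{SO}(n)$. So an isometry between two non-round metrics maps poles to poles. It then maps $S^2$, which is the exponential image of a plane at a pole, to a rotated copy of $S^2$. Hence the restrictions are isometric. The last statement now follows from Theorem~\ref{thm:A}.
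\end{proof}

\end{document}
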